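\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cX{{\mathcal X}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fP{{\mathfrak P}}
\def\fr{{\mathfrak r}}
\def\sT{{\mathsf T}}
\def\sK{{\mathsf K}}
\def\PGL{{\mathrm{PGL}}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Short orbits of Heegner points]{Short orbits of Heegner points\\ on Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
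We show that the translates of a single Heegner point on a Hilbert modular variety by the ideals of norm at most $N\le D$ are equidistributed once $\log N\ge(\log\log D)^{1+\delta}$, provided that the point has height at most $N^{1-\delta}$. Here $D$ is the norm of the discriminant. For fields with a normal supply of small split primes we reach the sharp threshold $\log N/\log\log D\to\infty$. We also show that translates by products of small primes are equidistributed in almost all balls, down to the scale dictated by their number. The same results hold for points on the compact flats attached to real quadratic extensions. The proofs use the larger sieve and the recently established zero-free half-plane for Hecke $L$-functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:1}

In this paper, we combine the larger sieve with the spectral gap for Hecke operators to study very small sets of Heegner points on Hilbert modular varieties. Cohen \cite{Co}, Theorem 1.2, extended the theorem of Duke \cite{Du} to totally real fields of class number 1, assuming the generalized Riemann hypothesis (GRH) or subconvexity. Her theorem says that the $D^{1/2+o(1)}$ Heegner points with a given fundamental discriminant of norm $D$ are equidistributed, as are the compact flats belonging to a totally positive discriminant. We shall see that one may start from a single point and stop after visiting $\exp((\log\log D)^{1+\delta})$ of its neighbours in the class group.

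Let $F$ be a totally real field of degree $g$ and arbitrary class number, with ring of integers $\cO$ and adele ring $\A$. Let $G=\PGL_2$, fix a non-zero ideal $\fn$ of $\cO$, and let $U\subset\PGL_2(\widehat\cO)$ be the principal congruence subgroup of level $\fn$. Put
$$
X=G(F)\backslash G(\A),\qquad \cX=X/U\,\mathrm{PSO}(2)^g,
$$
and let $\mu$ be the invariant probability measure on either space. Then $\cX$ is a finite union of quotients of $\cH^g$, where $\cH$ is the upper half plane. For suitable $\fn$, its identity component covers $\mathrm{SL}(2,\cO)\backslash\cH^g$.

Let $L$ be a quadratic extension of $F$ and $D$ the norm of its relative discriminant. We write $L=F(\sqrt\Delta)$ with $\Delta\in\cO$ and $|N_{F/\Q}(\Delta)|\ll D$. The basis $1,\sqrt\Delta$ identifies $L$ with $F^2$ and embeds $L$ in $M_2(F)$. Let $q$ be the matrix of $\sqrt\Delta$. We call $x\in G(\A)$ an \emph{$L$-point} if $x_v^{-1}\cO_Lx_v\subset M_2(\cO_v)$ at each finite place $v$ and, at the real places,
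\begin{equation}\label{Lpoint}
x_j^{-1}qx_j=\pm|\Delta_j|^{1/2}\begin{pmatrix}0&\mathrm{sgn}\,\Delta_j\\1&0\end{pmatrix},\qquad j=1,\ldots,g.
\end{equation}
The images in $\cX$ of the $L$-points are the Heegner points if $\Delta$ is totally negative. They fill out the compact $g$-dimensional flats if $\Delta$ is totally positive. We allow mixed signatures as well.

By an \emph{ideal} we mean, unless we say otherwise, a non-zero integral ideal $\fa$ of $\cO_L$ prime to $\fn$, and $|\fa|$ is its absolute norm. Let $t_\fa$ be a finite idele of $L$ which generates $\fa$ and is trivial at $\fn$. The image of $t_\fa x$ in $\cX$ is denoted by $\fa*x$. On Heegner points this is the usual action of the class group.

A lift of $x\in G(\A)$ to $\mathrm{GL}_2(\A)$ determines the $\cO$-module $M_x=F^2\cap x_f\widehat\cO^2$ and the lattice $\Lambda_x=x_\infty^{-1}M_x\subset\R^{2g}$. The \emph{height} of $x$ is
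$$
\hgt(x)=\mathrm{covol}(\Lambda_x)\big/\min_{0\ne v\in\Lambda_x}\|v\|^{2g}.
$$
Up to bounded factors it depends only on the image of $x$ in $\cX$. For $F=\Q$ it is the imaginary part of the reduced point.

Given a probability measure on $\cX$ and $0<r\le1$, spread each point uniformly over the ball of radius $r$ about it in $\cH^g$. Let $\rho$ be the density of the result with respect to $\mu$. Thus $\rho(w)$ is the mass within distance $r$ of $w$, divided by its expected value. A sequence of measures is \emph{equidistributed at scale $r$} if $\int|\rho-1|\,d\mu\to0$. The radius may vary along the sequence.

A \emph{split prime} is a prime ideal $\fP$ of $\cO_L$, prime to $\fn$, with $\fP\ne\overline\fP$. We measure the supply of these by
$$
y(L)=\inf\Big\{y\ge3:\sum_{\fP\ \mathrm{split},\ Y<|\fP|\le Y^2}\frac1{|\fP|}\ge\frac1{10}\ \text{ for all }Y\ge y\Big\}.
$$
The expected value of the sum is $\log2$. For large $D$ we always have $y(L)\le(\log D)^{100}$, see \S\ref{s:2}. In the following statements $F$, $\fn$ and $0<\delta\le1/2$ are fixed, and the other data run through any sequence with $D\to\infty$.

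\begin{theorem}\label{thm:all}
Let $N\le D$ and let $x$ be an $L$-point with $\hgt(x)\le N^{1-\delta}$. Suppose that
\begin{equation}\label{cond}
\frac{\log N}{\log\log D}\to\infty\qquad\text{and}\qquad \log N\ge(\log\log D)^\delta\log y(L).
\end{equation}
Then the points $\fa*x$, $|\fa|\le N$, are equidistributed at every scale $r=N^{-o(1)}$. Hence, for each region $\Omega\subset\cX$ with smooth boundary,
$$
\frac{\Card\{\fa:|\fa|\le N,\ \fa*x\in\Omega\}}{\Card\{\fa:|\fa|\le N\}}\longrightarrow\mu(\Omega).
$$
In particular, this holds for arbitrary fields $L$ if $\log N\ge(\log\log D)^{1+\delta}$.
\end{theorem}

If large prime factors are excluded, we obtain the best possible exponent in the scale.

\begin{theorem}\label{thm:scale}
Let $\cP$ be the set of split primes with $P<|\fP|\le2P$, and let $N=P^k\le D^{1/2}$, where
$$
\frac{\log P}{\log\log D}\to\infty,\qquad\frac k{\log\log\log D}\to\infty.
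$$
Let $x$ be an $L$-point with $\hgt(x)\le N^{o(1)}$. Then the points $\fP_1\cdots\fP_k*x$, for $(\fP_1,\ldots,\fP_k)\in\cP^k$, are equidistributed at every scale $r$ with $r^{2g}\ge N^{-1+\delta}$.
\end{theorem}

Every $L$-point has height $O(D^{1/2})$, by (\ref{index}) below. The natural measure on the Heegner points, or on the flats, is invariant under ideals. So Theorem \ref{thm:all} with $N=D$, averaged over $x$, contains Theorem 1.2 of \cite{Co}.

The exponents $1-\delta$ and $-1+\delta$ cannot be replaced by $1+\delta$ and $-1-\delta$. Indeed $\hgt(\fa*x)\gg\hgt(x)/|\fa|$, and there are at most $N$ points in Theorem \ref{thm:scale}. The first condition in (\ref{cond}) is sharp as well. If $\log y(L)\le(\log\log D)^{1-\delta}$, it implies the second, and Proposition \ref{prop:sharp} shows that for \emph{every} sequence of such fields the conclusion fails for $N=(\log D)^A$, with $A$ any large constant. Almost all of the fields $F(\sqrt d)$, with $d$ a fundamental discriminant of $\Q$, are of this kind (Lemma \ref{lemma:most}). For fields with abnormally few small split primes, we have not been able to remove the second condition in (\ref{cond}).

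We use two deep results. The first is the bound $7/64$ towards the Ramanujan conjecture for $\mathrm{GL}_2$ over $F$, see \cite{BB}. The second is the following zero-free half-plane.

\medskip
\noindent{\bf (Z)} {\it No Hecke $L$-function of a finite order character of a number field vanishes in $\mathrm{Re}(s)>7/8$.}
\medskip

\noindent For Dirichlet $L$-functions this is due to OpenAI \cite{OAI}. In general it follows from the Main Theorem of Liu \cite{Liu}, who adopts a strategy of Cureton and Thorner. Both references are recent preprints. We need (Z) only for the characters of $F$ of order at most 2, and only through (\ref{pnt}). Any fixed abscissa less than 1 would serve, after adjusting constants.

The plan is as follows. In \S\ref{s:2} we count primes and ideals, and in \S\ref{s:3} we attach a density to a weighted orbit. The main step is in \S\ref{s:4}. Two nearby $L$-points move in the same direction under only $O(\log D)$ primes. We deduce that multiplication by a random prime contracts the $L^{4/3}$ norm of the density, until that norm is a power of $\log D$. In \S\ref{s:5} we show that a failure of equidistribution forces a larger norm on a congruence cover of small degree. The two theorems are proved in \S\ref{s:6} and \S\ref{s:7}, and \S\ref{s:8} treats sharpness.

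Results parallel to those of \cite{Co} were obtained by Clozel and Ullmo \cite{CU} and by Zhang \cite{Zh}, and Venkatesh \cite{Ve} proved the subconvexity bound that makes Cohen's theorem unconditional. Subconvexity also handles orbits of subgroups of the class group whose index is a small power of $D$, see \cite{HM}, \cite{MV2}. Humphries and Yang \cite{HY} reach the exponent $1/128-\varepsilon$ over $\Q$. Our sets are not orbits of subgroups, and we make no claim about the conjecture of \cite{MV1} on small subgroups. For the sets of Theorem \ref{thm:all} over $\Q$, expansion in class group characters bounds the Weyl sums by $D^{1/4+\varepsilon}N^{-1/2}$ under GRH, which says nothing for $N\le D^{1/2}$. Small scales have been studied for complete families over $\Q$: under a splitting condition in \cite{EMV}, under the Lindel\"of hypothesis in \cite{BRS}, and unconditionally for geodesics and for thin annuli in \cite{HR}.

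Our method descends from that of Linnik \cite{Li}, in the form given in \cite{EMV}. The closest recent work is Kim's proof of the mixing conjecture \cite{Ki}. He uses (Z) to average over many split primes, bounds the Haar measure of an exceptional set, and transfers the bound to a complete packet by counting pairs. Our \S\ref{s:5} follows the same outline. Counts of pairs in a complete packet give no control over sets as small as ours, and we replace them by the idea behind Gallagher's larger sieve \cite{Ga}. The use of many Hecke operators to prevent concentration goes back to Bourgain and Lindenstrauss \cite{BL}, and the use of the factorization of a typical modulus to Hooley \cite{Ho}. The threshold in (\ref{cond}) is the one found under GRH for character sums by Granville and Soundararajan \cite{GS}.

\section{Split primes and ideals of small norm}\label{s:2}

From now on $D$ is large, and we put
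$$
\cL=\log D,\qquad\ell=\log\log D.
$$
Implied constants may depend on $F$, $\fn$ and $\delta$, but not on $L$ or $x$.

Let $\Psi$ be the group of characters of $G(\A)$ that are trivial on $G(F)$ and on $U$. It is finite, of order $c$ say, and its elements are Hecke characters of order at most 2 composed with the determinant. Put $\psi(\fa)=\psi(t_\fa)$. For large $D$, the character of $L/F$ is not among these finitely many Hecke characters. So $\psi\ne1$ gives a non-trivial character of $L$.

Let $\Lambda(\fa)$ be the von Mangoldt function, and let $e_\psi$ be 1 for $\psi=1$ and 0 otherwise. By (Z) and the explicit formula (\cite{IK}, Chapter 5), the prime ideal theorem for $\psi$ holds with error $O(Z^{7/8}\log^2(DZ))$. Hence
\begin{equation}\label{pnt}
\sum_{|\fa|\le Z}\Lambda(\fa)\psi(\fa)=e_\psi Z+O(Z^{9/10}),\qquad Z\ge\cL^{100}.
\end{equation}
For all $Z$ the sum is $O(Z)$, by Chebyshev's bound. Prime powers, inert primes and ramified primes are absorbed by the error term in (\ref{pnt}). It follows that $y(L)\le\cL^{100}$.

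Let $I(Z)$ be the number of ideals of norm at most $Z$. Let $\zeta(s)=\sum|\fa|^{-s}$, and let $\fr$ be its residue at 1. Partial summation in (\ref{pnt}) gives $-\zeta'/\zeta(1+s)=1/s+O(\ell)$ for $0<s\le1$. Therefore
$$
s\,\zeta(1+s)=\fr\,e^{O(s\ell)}.
$$
The choice $s=1/\ell$ shows that $\fr\gg1/\ell$.

Suppose now that $\log Z/\ell\to\infty$. Then $\zeta(1+a/\log Z)\sim\fr\log Z/a$ for each fixed $a>0$. By the continuity theorem for Laplace transforms,
$$
\sum_{|\fb|\le Z^b}|\fb|^{-1}\sim b\,\fr\log Z\qquad(b>0\text{ fixed}).
$$
In particular, the sum of $|\fb|^{-1}$ over $Z\cL^{-100}<|\fb|\le Z$ is $o(\fr\log Z)$. Using (\ref{pnt}) outside this range, we find
$$
\sum_{|\fa|\le Z}\psi(\fa)\log|\fa|=\sum_{|\fb|\le Z}\psi(\fb)\sum_{|\fc|\le Z/|\fb|}\Lambda(\fc)\psi(\fc)=(e_\psi+o(1))\,\fr Z\log Z.
$$
For fixed $\eta>0$, the divisor bound gives $I(Z^{1-\eta})\ll_\eta Z^{1-\eta/2}=o(\fr Z)$. We may thus replace $\log|\fa|$ by $\log Z$, first for $\psi=1$ and then in general. This proves the following lemma.

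\begin{lemma}\label{lemma:count}
We have $\fr\gg1/\ell$. As $D\to\infty$ and $\log Z/\ell\to\infty$, we have $I(Z)\sim\fr Z$, and $\sum_{|\fa|\le Z}\psi(\fa)=o(\fr Z)$ for $1\ne\psi\in\Psi$.
\end{lemma}

\section{Densities of weighted orbits}\label{s:3}

Fix an $L$-point $x$, and let $T\subset G$ be the torus with $T(F)=L^\times/F^\times$. We always write $\fp$ for the prime of $F$ below a split prime $\fP$. The algebra $\cO_L\otimes\cO_\fp$ is $\cO_\fp\times\cO_\fp$. After multiplying $x$ on the right by an element of $U$, we may therefore assume that $x_\fp^{-1}Tx_\fp$ is diagonal for all such $\fp$. Choose $\fa\mapsto t_\fa$ multiplicatively, with $t_\fP$ a uniformizer at $\fP$, and put $x_\fa=t_\fa x$. Then
$$
x_{\fP\fa}=x_\fa a_\fP,
$$
where $a_\fP\in G(F_\fp)$ is $\mathrm{diag}(\varpi,1)$ or $\mathrm{diag}(1,\varpi)$ for a uniformizer $\varpi$. Moreover $M_x$ is a fractional ideal of $\cO_L$, and $M_{x_\fa}=\fa M_x$.

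Let $S$ be a finite set of split primes lying over distinct primes of $F$. Put
$$
V=U(S)=U\cap\bigcap_{\fP\in S}a_\fP Ua_\fP^{-1},\qquad\text{so that}\qquad[U:V]=\prod_{\fP\in S}(|\fP|+1).
$$
We say that $\fP$ \emph{avoids} $S$ if $\fP,\overline\fP\notin S$. In that case the Hecke operator
$$
\sT_\fp f(w)=\int_{U_\fp}f(wua_\fP)\,du
$$
acts on the $V$-invariant functions on $X$. It averages over the $|\fP|+1$ neighbours $w_\theta$ of $w$, which are indexed by the lines $\theta$ in $(\cO/\fp)^2$.

Let $\Pi$ be the orthogonal projection onto the span of $\Psi$. It is the conditional expectation for a partition of $X$ into $c$ sets of equal measure. Since $U$ and $V$ have the same determinants, every $V$-invariant automorphic character lies in $\Psi$. The continuous spectrum is tempered. So \cite{BB} gives, for $V$-invariant $f$,
\begin{equation}\label{gap}
\|\sT_\fp(1-\Pi)f\|_2\le2|\fP|^{-1/3}\|f\|_2,\qquad\|\sT_\fp\Pi f\|_\infty\le c\|f\|_1.
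\end{equation}

A \emph{weight} is a finitely supported function $\nu\ge0$ on ideals, with total mass at most 1. For a finite set $\cP$ of split primes, $\cP\nu$ is the weight obtained by multiplying by a uniformly chosen element of $\cP$. Let $\Omega_r$ be the set of elements of $\mathrm{PSL}(2,\R)^g$ that move $(i,\ldots,i)$ by at most $r$. Let $\Phi$ be the indicator function of $\Omega_rV$ divided by its volume, for the Haar measure that induces $\mu$. Then $\Phi\ll[U:V]r^{-2g}$. We define
\begin{equation}\label{sigma}
\sigma(w)=\sum_\fa\nu(\fa)\sum_{\beta\in T(F)}\Phi(x_\fa^{-1}\beta w),\qquad\kappa_V(\nu)=\sup_w\sigma(w),
\end{equation}
and
$$
\rho_V(\nu)(w)=\sum_{\gamma\in T(F)\backslash G(F)}\sigma(\gamma w).
$$
Thus $\rho_U(\nu)$ is the density $\rho$ of \S\ref{s:1}, and $\rho_V(\nu)\le[U:V]\rho_U(\nu)$.

Let $\xi_\nu$ be the measure on $X$ obtained by spreading the mass $\nu(\fa)$ uniformly over $x_\fa\Omega_r$. For $V$-invariant $f$ we have $\xi_\nu(f)=\int f\rho_V(\nu)\,d\mu$. If $A_\cP f(w)$ denotes the mean of $f(wa_\fP)$ over $\fP\in\cP$, then $\xi_{\cP\nu}(f)=\xi_\nu(A_\cP f)$ for all $f$.

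We need some geometry of numbers. Suppose that an $\cO$-stable lattice $\Lambda\subset\R^{2g}$ has two $F$-independent vectors of length $O(R)$. Multiplying them by a basis of $\cO$ gives $2g$ independent vectors of length $O(R)$. Hence
\begin{equation}\label{GN}
\Card\{v\in\Lambda:\|v\|\le R\}\ll R^{2g}/\mathrm{covol}(\Lambda).
\end{equation}
If $\Lambda=\Lambda_z$ is scaled to have covolume 1, this applies whenever $R^{2g}\gg\hgt(z)$. Indeed the successive minima satisfy $\lambda_1^g\lambda_{g+1}^g\ll1$.

For $0\ne v\in\Lambda_x$, the ideal $(x_\infty v)M_x^{-1}$ of $\cO_L$ is integral. By (\ref{Lpoint}), its norm is at most
\begin{equation}\label{index}
[\Lambda_x:\cO v+\cO x_\infty^{-1}qx_\infty v]\ll D^{1/2}\|v\|^{2g}/\mathrm{covol}(\Lambda_x).
\end{equation}

We first bound $\rho_V(\nu)$. Let $z=x_\fa$. The number of $\gamma\in G(F)$ with $z^{-1}\gamma w\in\Omega_1U$ is at most the number with $z^{-1}\gamma z\in\Omega_2U$. An element of the latter kind has a matrix representative with $\gamma M_z=\fc M_z$, where $\fc$ belongs to a fixed set of integral representatives of the class group of $F$. Then $\det\gamma$ generates $\fc^2$. After multiplying $\gamma$ by a unit, all conjugates of $\det\gamma$ have absolute value $\asymp1$. So $z_\infty^{-1}\gamma z_\infty$ is an endomorphism of $\Lambda_z$ of bounded operator norm. With covolume normalized to 1, it is determined by the images of $2g$ independent vectors of length $O(\hgt(z)^{1/2g})$. By (\ref{GN}), there are $O(\hgt(z)^{2g})$ possibilities.

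We next bound $\kappa_V(\nu)$, when $\nu$ is supported on ideals of norm at most $Z$. Fix $w$ and one pair $(\fa_0,\beta_0)$ contributing to (\ref{sigma}). If $(\fa,\beta)$ also contributes and $\alpha\in L^\times$ represents $\beta\beta_0^{-1}$, then
$$
x^{-1}\alpha t_\fa^{-1}t_{\fa_0}x\in\Omega_2U.
$$
At the finite places, this says that $\alpha\fa^{-1}\fa_0$ comes from $F$. At the infinite places, it says that all conjugates of $\alpha/\overline\alpha$ have absolute value $\asymp1$. Scaling $\alpha$ by $F^\times$, we may assume that $\fa=\alpha\fc\fa_0$, with $\fc$ in the fixed set above, and that all conjugates of $\alpha$ have comparable size. Then $\alpha$ is a vector of length $O((Z/|\fc\fa_0|)^{1/2g})$ in the lattice $(\fc\fa_0)^{-1}$, whose covolume is $\asymp D^{1/2}/|\fc\fa_0|$. The pair $(\fc,\alpha)$ determines $(\fa,\beta)$.

Fix $\fc$. If two of the $\alpha$ are $F$-independent, there are $O(ZD^{-1/2})$ of them, by (\ref{GN}). Otherwise $\beta$ is unique, and each $\fa$ is the product of one fixed primitive ideal and an integral ideal of $\cO$ of norm at most $Z^{1/2}$. Here \emph{primitive} means divisible by no proper ideal of $\cO$. We record the two estimates.

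\begin{lemma}\label{lemma:geom}
(i) If $\hgt(x_\fa)\le H$ on the support of $\nu$, then
$$
\|\rho_V(\nu)\|_\infty\ll[U:V]\,r^{-2g}H^{2g}.
$$
(ii) If $|\fa|\le Z$ on the support of $\nu$, then
$$
\kappa_V(\nu)\ll[U:V]\,r^{-2g}\,(Z^{1/2}+ZD^{-1/2})\max_\fa\nu(\fa).
$$
The term $Z^{1/2}$ may be replaced by $1$ if all ideals in the support are primitive.
\end{lemma}

\section{The larger sieve and contraction of densities}\label{s:4}

Let $P\ge\cL^{100}$, and let $\cP$ be a set of at least $P\cL^{-2}$ split primes which avoid $S$ and have norms in $(P,2P]$. We abbreviate
$$
\rho=\rho_V(\nu),\qquad\rho'=\rho_V(\cP\nu),\qquad\kappa=\kappa_V(\nu),\qquad f=(\rho')^{1/3}.
$$
The functions are bounded and $V$-invariant. We write $\mathbb E$ for the mean over $\fP\in\cP$, and put $\sT=\mathbb E\,\sT_\fp$.

Multiplication by $\fP$ replaces $\sigma(w)$ by $\sigma(t_\fP^{-1}w)$. Unfolding to $T(F)\backslash G(\A)$, translating by $t_\fP$ and folding again, we get
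\begin{equation}\label{unfold}
\|\rho'\|_{4/3}\|f\|_4=\int_X\rho'f\,d\mu=\int_X\mathbb E\sum_{\gamma\in T(F)\backslash G(F)}\sigma(\gamma w)f(t_\fP\gamma w)\,d\mu(w).
\end{equation}

Fix $w\in G(\A)$, and consider a coset $\gamma$ with $\sigma(\gamma w)>0$. Put $q_\gamma=\gamma^{-1}q\gamma$. As $\gamma w\in T(\A)x\Omega_1V$, conjugation by $\gamma w$ sends $\cO_L$ into $M_2(\widehat\cO)$. In particular $w^{-1}q_\gamma w$ is integral at all finite places. At the $j$-th real place its entries are $O(|\Delta_j|^{1/2})$.

The matrix $(\gamma w)^{-1}t_\fP(\gamma w)\in M_2(\cO_\fp)$ has rank one modulo $\fp$. Let $\theta_\fP(\gamma)$ be the image of its reduction. Then $f(t_\fP\gamma w)=f(w_{\theta_\fP(\gamma)})$. Moreover $w^{-1}q_\gamma w$ acts on the line $\theta_\fP(\gamma)$ by the scalar $\sqrt\Delta$ modulo $\overline\fP$, which does not depend on $\gamma$. For two such cosets, it follows that
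\begin{equation}\label{collide}
\theta_\fP(\gamma)=\theta_\fP(\gamma')\quad\Longrightarrow\quad\fp\mid\det(q_\gamma-q_{\gamma'}).
\end{equation}

This determinant lies in $\cO$ and has norm $O(D)$. It is non-zero if the cosets are distinct. Indeed $B=q_\gamma-q_{\gamma'}$ is then non-zero, and $q_\gamma^2=q_{\gamma'}^2$ gives $Bq_{\gamma'}=-q_\gamma B$. If $B$ were singular, its kernel would be a line in $F^2$ stable under $q_{\gamma'}$, whereas $\Delta$ is not a square in $F$. So for distinct cosets, the equality in (\ref{collide}) holds for only $O(\cL)$ primes.

Let $s_\fP(\theta)$ be the sum of $\sigma(\gamma w)$ over the cosets with $\theta_\fP(\gamma)=\theta$. Then
$$
\mathbb E\sum_\theta s_\fP(\theta)^2\ll\sum_\gamma\sigma(\gamma w)^2+\frac{\cL}{\Card\cP}\,\rho(w)^2\le\kappa^{1/2}\rho(w)^{3/2}+\frac{\cL^3}P\rho(w)^2.
$$
In the last step we used $\sigma(\gamma w)\le\min(\kappa,\rho(w))$. The integrand on the right of (\ref{unfold}) equals $\mathbb E\sum_\theta s_\fP(\theta)f(w_\theta)$. The Cauchy--Schwarz inequality in $(\fP,\theta)$ therefore gives
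\begin{equation}\label{CS}
\|\rho'\|_{4/3}\|f\|_4\ll\int_XW\cdot\big(\sT(f^2)\big)^{1/2}d\mu,\qquad W=P^{1/2}\kappa^{1/4}\rho^{3/4}+\cL^{3/2}\rho.
\end{equation}
Since $\int\rho\,d\mu\le1$, we have
$$
\|W\|_1\le P^{1/2}\kappa^{1/4}+\cL^{3/2},\qquad\|W\|_{4/3}\le P^{1/2}\kappa^{1/4}+\cL^{3/2}\|\rho\|_{4/3}.
$$
By (\ref{gap}),
$$
\big(\sT(f^2)\big)^{1/2}\le c^{1/2}\|f\|_4+|\sT(1-\Pi)(f^2)|^{1/2},
$$
and the last term has $L^4$ norm at most $\tau^{1/2}\|f\|_4$, where $\tau=2P^{-1/3}$. H\"older's inequality in (\ref{CS}) now yields
\begin{equation}\label{pre}
\|\rho'\|_{4/3}\ll\cL^{3/2}\tau^{1/2}\|\rho\|_{4/3}+\cL^{3/2}+P^{1/2}\kappa^{1/4}.
\end{equation}

For Theorem \ref{thm:scale} we need $\tau$ close to the value $P^{-1/2}$ predicted by the Ramanujan conjecture. The average over $\fP$ provides this. Assume that $V=U$, $P\le D$ and $r\ge1/D$. Let $\sK$ be convolution with a smooth, bi-$\mathrm{PSO}(2)^g$-invariant probability density supported in $\Omega_r$, whose Laplacian has $L^1$ norm $O(r^{-2})$.

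Let $\rho''$ be defined like $\rho'$ but with radius $2r$, and put $f_1=(\rho'')^{1/3}$. We have $\rho'(w)\ll\rho''(wh)$ for $h\in\Omega_r$, so that $f^2\ll\sK(f_1^2)$. The uniform density on $\Omega_{2r}$ is at most a constant times the convolution of those on $\Omega_r$ and $\Omega_{3r}$. Hence $\|\rho''\|_{4/3}\ll\|\rho'\|_{4/3}$, that is, $\|f_1\|_4\ll\|f\|_4$. We replace $\sT(f^2)$ by $\sT\sK(f_1^2)$ in (\ref{CS}). Then (\ref{pre}) holds with $\tau$ equal to the norm of $\sT\sK(1-\Pi)$ on $U$-invariant functions.

On the continuous spectrum this norm is $O(P^{-1/2})$. Consider a Hecke--Maass cusp form with Laplace eigenvalue $\lambda$, generating the representation $\pi$. The operator $\sK$ acts on it by a scalar which is $O(\min(1,\lambda^{-1}r^{-2}))$. This is $O(1/P)$ if $\lambda\ge D^3$.

If $\lambda<D^3$, the analytic conductor of $\pi\times\tilde\pi$ is $D^{O(1)}$. The Hadamard factorization, in which the zeros contribute with a favourable sign, gives
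$$
-\frac{L'}L(1+s,\pi\times\tilde\pi)\le\frac1s+O(\cL),\qquad0<s\le1;
$$
see \cite{IK}, Chapter 5, and \cite{ST} for this standard argument. The Dirichlet coefficients on the left are non-negative. Taking $s=1/\log P$, we find for the normalized Hecke eigenvalues that
$$
\sum_{\fP\in\cP}|\lambda_\pi(\fp)|^2\ll P\cL.
$$
So $\sT$ acts by a scalar which is $O(\cL^{3/2}P^{-1/2})$. In all cases $\tau\ll\cL^{3/2}P^{-1/2}$. Absorbing the constants in (\ref{pre}), we arrive at the following inequality.

\begin{proposition}\label{prop:flat}
Let $V=U(S)$ and $P\ge\cL^{100}$. Let $\cP$ consist of at least $P\cL^{-2}$ split primes which avoid $S$ and have norms in $(P,2P]$. Then, for every weight $\nu$,
$$
\|\rho_V(\cP\nu)\|_{4/3}\le\omega\|\rho_V(\nu)\|_{4/3}+\cL^2+P\kappa_V(\nu)^{1/4}
$$
with $\omega=P^{-1/7}$. If $V=U$, $P\le D$ and $r\ge1/D$, this also holds with $\omega=\cL^3P^{-1/4}$.
\end{proposition}

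\section{Amplification of a bias}\label{s:5}

Fix $0<\varepsilon<1/10$. We choose an integer $J_0$, and then a constant $C$, both sufficiently large in terms of $\varepsilon$ and $c$. Let $J_1,\ldots,J_m\ge2$ be integers, and put $R_0=1$ and $R_i=J_1\cdots J_i$. Let $\cP_0,\ldots,\cP_m$ be finite sets of split primes, not necessarily disjoint, with
\begin{equation}\label{large}
\Card\cP_i\ge e^{CR_i},\qquad|\fP|\ge e^{CR_i}\quad(\fP\in\cP_i).
\end{equation}
Let $\nu$ be a weight of mass 1, and suppose that
\begin{equation}\label{bias}
\|(1-\Pi)\rho_U(\cP_0\cdots\cP_m\nu)\|_1\ge6\varepsilon.
\end{equation}
Let $h$ be the sign of the function in (\ref{bias}), and put $f=(1-\Pi)h/2$. Then $f$ is $U$-invariant, $|f|\le1$ and $\Pi f=0$. Write $\xi_i$ for the measure attached to $\cP_{i+1}\cdots\cP_m\nu$, so that $\xi_m=\xi_\nu$. We have $\xi_0(A_{\cP_0}f)\ge3\varepsilon$.

At stage $i=0,\ldots,m$ we shall select $J_i$ primes from $\cP_i$. Call a selection \emph{regular} if all primes selected up to and including that stage lie over distinct primes of $F$, and let $S_i$ be the set of these primes. Suppose that the earlier selections are regular, and draw the $J_i$ primes independently and uniformly. The probability of an irregular selection is at most
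\begin{equation}\label{irreg}
2(J_0+R_i)^2e^{-CR_i}\le(\varepsilon/2)^{R_i}.
\end{equation}
We construct regular selections and $U(S_i)$-invariant sets $E_i\subset X$ with
\begin{equation}\label{ind}
\xi_i(E_i)\ge2(\varepsilon/2)^{R_i},\qquad\mu(E_i)\le(\varepsilon/4)^{4R_i}/(8c^2).
\end{equation}

We use the following identity. If $\fp_1,\ldots,\fp_J$ are distinct and a bounded function $\varphi$ is invariant under each $U_{\fp_j}$, then
\begin{equation}\label{indep}
\int_X\prod_j\varphi(wa_{\fP_j})\,d\mu(w)=\int_X\prod_j\sT_{\fp_j}\varphi(w)\,d\mu(w).
\end{equation}
To see this, replace $w$ by $wu$ and integrate over $u\in\prod_jU_{\fp_j}$.

At stage 0, let $f_0(w)$ be the mean of $f(wa_\fP)$ over the $J_0$ selected primes, and let $E_0=\{f_0>\varepsilon\}$. Since $f_0\le\varepsilon+1_{E_0}$, the expectation of $\xi_0(E_0)$ is at least $2\varepsilon$. By (\ref{irreg}), some regular selection has $\xi_0(E_0)\ge\varepsilon$. For this selection, (\ref{indep}) and (\ref{gap}) give
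$$
\mu(E_0)\le\varepsilon^{-2}\|f_0\|_2^2\le\varepsilon^{-2}\big(J_0^{-1}+4e^{-2C/3}\big).
$$
So (\ref{ind}) holds for $i=0$.

At stage $i\ge1$, let $E_i$ be the set of $w$ such that $wa_\fP\in E_{i-1}$ for all $J_i$ selected primes. Put $\varphi=1_{E_{i-1}}$. By Jensen's inequality, the expectation of $\xi_i(E_i)$ is
$$
\xi_i\big((A_{\cP_i}\varphi)^{J_i}\big)\ge\xi_{i-1}(E_{i-1})^{J_i}\ge4(\varepsilon/2)^{R_i}.
$$
By (\ref{irreg}), some regular selection satisfies the first inequality of (\ref{ind}). The set $E_i$ is then $U(S_i)$-invariant.

Let $\fP$ be one of the newly selected primes, and put $e=\mu(E_{i-1})$. By (\ref{gap}), at each point either $\sT_\fp\varphi\le2ce$ or $\sT_\fp\varphi\le2\sT_\fp(1-\Pi)\varphi$. As $0\le\sT_\fp\varphi\le1$ and $J_i\ge2$, we obtain
$$
\int_X(\sT_\fp\varphi)^{J_i}d\mu\le(2ce)^{J_i}+16\exp(-2CR_i/3).
$$
Each term on the right is at most $(\varepsilon/4)^{4R_i}/(16c^2)$. The second inequality of (\ref{ind}) now follows from (\ref{indep}) and H\"older's inequality. This completes the induction, and we have proved the next statement.

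\begin{proposition}\label{prop:amp}
Assume (\ref{large}) and (\ref{bias}). Then there is a set $S$, made up of $J_i$ primes from each $\cP_i$ and lying over distinct primes of $F$, and there is a $U(S)$-invariant set $E\subset X$, such that
$$
\xi_\nu(E)\ge(\varepsilon/2)^{R_m},\qquad\mu(E)^{1/4}\le(\varepsilon/4)^{R_m}.
$$
In particular $\|\rho_{U(S)}(\nu)\|_{4/3}\ge2^{R_m}$, by H\"older's inequality.
\end{proposition}

We shall take $R_m\ge5\ell$, so that $2^{R_m}>\cL^3$.

\section{Products of small primes and proof of Theorem \ref{thm:scale}}\label{s:6}

We keep the notation of Theorem \ref{thm:scale}. By (\ref{pnt}), $\Card\cP\sim P/\log P$. The quantities $P$, $k$ and $\cL^k$ are all $N^{o(1)}$, and $k\log P\le\cL/2$. Let $\nu_0$ be the unit mass at $\cO_L$. For $\psi\ne1$ the mean of $\psi$ over $\cP$ is $o(1)$, so $\Pi\rho_U(\cP^k\nu_0)\to1$ uniformly. It remains to show that $\|(1-\Pi)\rho_U(\cP^k\nu_0)\|_1\to0$.

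Let $\nu_j$ be the part of $\cP^j\nu_0$ that comes from sequences lying over $j$ distinct primes of $F$. Then $\nu_{j+1}\le\cP\nu_j$. The ideals in the support of $\nu_j$ are primitive, have norm at most $(2P)^j$, and have weight at most $j!/(\Card\cP)^j$. For $j\le k$ we have $P^j\le D^{1/2}$, and Lemma \ref{lemma:geom} gives
\begin{equation}\label{kj}
\kappa_V(\nu_j)\le N^{o(1)}[U:V]\,r^{-2g}P^{-j}.
\end{equation}
It also gives
$$
\|\rho_U(\nu_0)\|_{4/3}\le\|\rho_U(\nu_0)\|_\infty^{1/4}\le N^{o(1)}r^{-g/2}.
$$
We iterate Proposition \ref{prop:flat} with $V=U$ and $\omega=\cL^3P^{-1/4}\le1/2$. This yields, uniformly for $j\le k$,
$$
\|\rho_U(\nu_j)\|_{4/3}\le2\cL^2+N^{o(1)}(r^{-2g}P^{-j})^{1/4}.
$$
Let $k_1=\lceil(1-\delta/2)k\rceil$. For $j\ge k_1$ we have $r^{-2g}P^{-j}\le N^{-\delta/2}$. Hence $\|\rho_U(\nu_{k_1})\|_{4/3}\le3\cL^2$.

Suppose that $\|(1-\Pi)\rho_U(\cP^k\nu_0)\|_1\ge6\varepsilon$ along a subsequence, for some fixed small $\varepsilon$. Put $m=\lceil\log_2(5\ell)\rceil$ and $k_2=k-m-1$. We apply Proposition \ref{prop:amp} to $\nu=\cP^{k_2}\nu_0$, with every $\cP_i=\cP$ and $J_1=\cdots=J_m=2$. Here $5\ell\le R_m\le10\ell$, so (\ref{large}) holds because $\log P/\ell\to\infty$. We obtain sets $S$ and $E$, with $\Card S=J_0+2m=o(k)$. Thus $V=U(S)$ has index $N^{o(1)}$ in $U$.

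Let $\cP'$ be the set of primes in $\cP$ that avoid $S$. For $k_1\le j\le k_2$, let $\nu_j'$ be the part of $\nu_j$ in which all primes after the first $k_1$ belong to $\cP'$. Then $\nu'_{j+1}\le\cP'\nu'_j$. We have $\|\rho_V(\nu'_{k_1})\|_{4/3}\le N^{o(1)}$, and $P\kappa_V(\nu_j')^{1/4}\le1$ by (\ref{kj}). We now apply Proposition \ref{prop:flat} at level $V$, with $\omega=P^{-1/7}$, a total of $k_2-k_1\ge\delta k/3$ times. We get
$$
\|\rho_V(\nu'_{k_2})\|_{4/3}\le N^{-\delta/21+o(1)}+2(\cL^2+1)\le3\cL^2.
$$
The mass of $\nu-\nu'_{k_2}$ is $O(k^2/\Card\cP)$, which is at most $P^{-1/2}$. Consequently
$$
(\varepsilon/2)^{R_m}\le\xi_\nu(E)\le3\cL^2(\varepsilon/4)^{R_m}+P^{-1/2}.
$$
Both terms on the right are $o((\varepsilon/2)^{R_m})$, since $2^{R_m}>\cL^3$ and $R_m=o(\log P)$. This contradiction proves Theorem \ref{thm:scale}.

\section{Typical ideals and proof of Theorem \ref{thm:all}}\label{s:7}

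We now take the hypotheses of Theorem \ref{thm:all}, with $r=N^{-o(1)}$. Let $\nu_Z$ be the uniform probability weight on the ideals of norm at most $Z$. By Lemma \ref{lemma:count}, $\Pi\rho_U(\nu_N)\to1$ uniformly. Fix $\varepsilon$, $J_0$ and $C$ as in \S\ref{s:5}. It suffices to show that
\begin{equation}\label{goal}
\|(1-\Pi)\rho_U(\nu_N)\|_1\ll\varepsilon
\end{equation}
for large $D$. The map $\nu\mapsto(1-\Pi)\rho_U(\nu)$ is linear, and has norm at most 2 for the total variation norm. So we may alter $\nu_N$ by $O(\varepsilon)$ in total variation.

\smallskip
\noindent{\bf Step (i): ranges of primes.} Put $n=\min(\log N,\ell^2)$ and $b=\delta/8$. By (\ref{cond}) and the bound $y(L)\le\cL^{100}$, we have $n/\ell\to\infty$ and $n\ge\ell^\delta\log y(L)$. Starting from $R_0=1$, $u_0=n$ and $u_{-1}=n^2$, define
$$
J_i=\lceil u_{i-1}^{\,b}\rceil,\qquad R_i=R_{i-1}J_i,\qquad u_i=n/R_i\qquad(i\ge1).
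$$
Stop at the first $m$ with $R_m\ge5\ell$. Then $u_{m-1}>n/(5\ell)\to\infty$, we have $m\ll\log\ell$, and
\begin{equation}\label{u}
u_{i-1}^{3/4}\le u_i\le u_{i-1}^{1-b},\qquad1\le i\le m.
\end{equation}
For $0\le i\le m$, let $\cQ_i$ be the set of split primes with
$$
n\,u_{i-1}^{-2b}<\log|\fP|\le n\,u_i^{-2b}.
$$
These sets are disjoint. All the ranges lie above $y(L)$, since $n^{1-4b}\ge n\ell^{-\delta}$. The sum $H_i$ of $1/|\fP|$ over $\cQ_i$ therefore satisfies $H_i\gg\log u_{i-1}$. By (\ref{u}) we obtain the three estimates
\begin{gather}
\sum_{i=0}^mH_i^{-1}=o(1),\label{r1}\\
\log|\fP|\ge R_i\,u_i\,u_{i-1}^{-2b}\ge R_i\,u_{m-1}^{1/4}\qquad(\fP\in\cQ_i),\label{r2}\\
\sum_{i=0}^mJ_i\,n\,u_i^{-2b}\le J_0n^{1-2b}+2n\sum_{i=1}^mu_{i-1}^{-b/2}=o(\log N).\label{r3}
\end{gather}
We add one more set $\cQ_*$, consisting of the split primes with $N^\beta<|\fP|\le N^{\delta/100}$. Here $\beta>0$ is fixed, and so small that the corresponding sum $H_*$ exceeds $\varepsilon^{-2}+1$.

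Cut each of these sets into blocks, according to consecutive intervals $(P,(1+1/\ell)P]$ for the norm. From $\cQ_0,\ldots,\cQ_m$ delete the blocks with fewer than $P^{1/2}$ primes. As $P\ge\exp(\ell^{1/2})$, this removes $o(1)$ from the sums of reciprocals. From $\cQ_*$ delete the blocks with fewer than $P\cL^{-2}$ primes. As there are $O(\ell\cL)$ blocks, this also removes $o(1)$. We keep the names $\cQ_i$ and $H_i$ for what remains.

\smallskip
\noindent{\bf Step (ii): factorization.} In this step $i$ runs over $0,\ldots,m,*$. Put
$$
W(\fa)=\prod_iH_i^{-1}\Card\{\fP\in\cQ_i:\fP\mid\fa\}.
$$
By (\ref{r3}), a product of at most two primes from each $\cQ_i$ has norm at most $N^{1/2}$. So Lemma \ref{lemma:count} shows that, under $\nu_N$, the mean of $W$ is $1+o(1)$, and the mean of $W^2$ is at most $(1+o(1))\prod_i(1+H_i^{-1})$. By (\ref{r1}), the mean of $|W-1|$ is at most $\varepsilon+o(1)$. We may therefore replace $\nu_N$ by $W\nu_N$.

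The measure $W\nu_N$ gives the same mass to each factorization $\fb\prod_i\fP_i$ with $\fP_i\in\cQ_i$ and $|\fb|\le N/\prod_i|\fP_i|$. In this last condition, replace each $|\fP_i|$ by the upper end of its block. By Lemma \ref{lemma:count}, and since $(1+1/\ell)^{m+2}\to1$, the mass lost is $o(1)$. What remains is a non-negative combination, of total mass $1+o(1)$, of weights
\begin{equation}\label{piece}
\cP_0\cdots\cP_m\cP_*\nu_Z,\qquad N^{1-\delta/50}\le Z\le N,
\end{equation}
where $\cP_i$ is a block of $\cQ_i$. We treat these weights uniformly.

\smallskip
\noindent{\bf Step (iii): the cusps.} Put $\beta'=\beta/(20g)$. We claim that $\hgt(x_\fb)\le N^{\beta'}$ outside a set of $\nu_Z$-measure at most $\varepsilon$.

Let $\eta>0$ be small and fixed. Write $\fb=\fb_1\fb_2$, where $\fb_1$ collects the prime factors of norm at most $N^\eta$. The mean of $\log|\fb_1|$ is
$$
\sum_{|\fP|\le N^\eta}\sum_{e\ge1}\frac{I(Z/|\fP|^e)}{I(Z)}\log|\fP|\ll\eta\log N,
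$$
where $\fP$ runs over all prime ideals. We have used Lemma \ref{lemma:count} for the terms with $|\fP|^e\le N^{1/2}$; the other terms contribute $o(1)$ by the divisor bound. Thus $|\fb_1|\le N^{\sqrt\eta}$ outside a set of measure $O(\sqrt\eta)$.

Normalize $\Lambda_x$ to have covolume 1. If $\hgt(x_\fb)>N^{\beta'}$, the sublattice $\Lambda_{x_\fb}$ of $\Lambda_x$ contains a vector $v\ne0$ with $\|v\|^{2g}\le ZN^{-\beta'}$. Since $ZN^{-\beta'}\ge N^{1-\delta}\ge\hgt(x)$, there are $O(ZN^{-\beta'})$ vectors of this length in $\Lambda_x$, by (\ref{GN}).

For given $v$, the ideal $\fb$ divides $(x_\infty v)M_x^{-1}$, which has $O(\cL)$ prime factors by (\ref{index}). As $\fb_2$ has at most $1/\eta$ prime factors, there are $O(\cL)^{1/\eta}=N^{o(1)}$ choices for it. There are at most $N^{2\sqrt\eta}$ choices for $\fb_1$ with $|\fb_1|\le N^{\sqrt\eta}$. The exceptional measure is therefore
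$$
O(\sqrt\eta)+N^{2\sqrt\eta-\beta'+o(1)},
$$
and the claim follows on taking $\eta$ small. In (\ref{piece}) we may now replace $\nu_Z$ by the probability weight $\nu^\circ$ obtained by conditioning on $\hgt(x_\fb)\le N^{\beta'}$.

\smallskip
\noindent{\bf Step (iv): conclusion.} Put $\nu=\cP_*\nu^\circ$, and suppose that (\ref{bias}) holds. Condition (\ref{large}) follows from (\ref{r2}) and the lower bound for the size of a block. Proposition \ref{prop:amp} supplies a group $V=U(S)$ with
$$
\|\rho_V(\nu)\|_{4/3}>\cL^3.
$$
By (\ref{r3}), $[U:V]=N^{o(1)}$, and the primes of $\cP_*$ avoid $S$. Since $N\le D$, Lemmas \ref{lemma:count} and \ref{lemma:geom} give
$$
\|\rho_V(\nu^\circ)\|_{4/3}\le N^{\beta/10+o(1)},\qquad\kappa_V(\nu^\circ)\le N^{o(1)}(Z^{-1/2}+D^{-1/2})\le N^{-2/5}.
$$
We apply Proposition \ref{prop:flat} once, to the block $\cP_*$, for which $N^\beta\le P\le N^{\delta/100}$. It gives
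$$
\|\rho_V(\nu)\|_{4/3}\le N^{\beta/10-\beta/7+o(1)}+\cL^2+N^{\delta/100-1/10}<\cL^3.
$$
So (\ref{bias}) is false for each of our weights, and (\ref{goal}) follows.

Equidistribution at every fixed scale implies weak convergence to $\mu$, which is the assertion about $\Omega$. The last assertion of Theorem \ref{thm:all} follows from $y(L)\le\cL^{100}$, on replacing $\delta$ by $\delta/2$. The proof is complete.

\section{Sharpness of the threshold}\label{s:8}

Suppose that $y(L)\le\cL^{1/3}$, and let $N=\cL^A$ with $A$ large and fixed. Choose one split prime from each conjugate pair, and list these by increasing norm. Let $\fm$ be the longest initial product with $|\fm|\le D^{1/2}$, and let $Y$ be the norm of the next prime. By Chebyshev's bound and (\ref{pnt}),
$$
\cL\ll Y\le\cL^{100}\le N^{1/10},\qquad 1\le D^{1/2}/|\fm|<Y.
$$

Let $x$ be an $L$-point with $M_x=\fm^{-1}$ and $x_j^{-1}=\mathrm{diag}(1,|\Delta_j|^{1/2})$ at the real places. The lattice $\Lambda_x$ has covolume $\asymp D^{1/2}/|\fm|$. It meets the first coordinate axis in $\fm^{-1}\cap F=\cO$. Its projection to the second axis is thus an $\cO$-lattice of rank one and covolume $\gg1$. So all non-zero vectors of $\Lambda_x$ have length $\gg1$, and $\hgt(x)\ll Y$.

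Consider an ideal $\fa=\fa_1\fb$ with $|\fa|\le N$, where $\fa_1\mid\fm$ and $|\fa_1|\ge N^{3/5}$. Then $\fa\fm^{-1}$ contains $N_{L/F}(\fb)$, and hence a non-zero element of $\cO$ of length $O(|\fb|^{1/g})$. It follows that
$$
\hgt(x_\fa)\gg|\fa|/|\fb|^2\ge N^{1/5}.
$$

It remains to count such ideals. By the hypothesis on $y(L)$, the prime factors of $\fm$ with norm in $((Y/2)^{1/2},Y/2]$ have sum of reciprocals at least $1/20$. Draw from them independently, with probabilities proportional to $1/|\fP|$, until the product $\fa_1$ has norm at least $N^{3/5}$. This takes $O(A)$ draws, and $|\fa_1|\le N^{7/10}$. With probability $1-o(1)$ no prime is repeated, so that $\fa_1\mid\fm$. Each outcome has probability $O_A(1/|\fa_1|)$. Hence $\sum1/|\fa_1|\gg_A1$, the sum being over the outcomes that divide $\fm$.

Since $A$ is large, Lemma \ref{lemma:count} gives $I(N/|\fa_1|)\gg I(N)/|\fa_1|$. An ideal of norm at most $N$ has only $O_A(1)$ divisors $\fa_1$ of this type. We have thus established a loss of mass.

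\begin{proposition}\label{prop:sharp}
For each sufficiently large $A$ there is a constant $c_A>0$ with the following property. Let $D$ be large, $y(L)\le(\log D)^{1/3}$ and $N=(\log D)^A$. Then there is an $L$-point $x$ with $\hgt(x)\le N^{1/2}$, such that $\hgt(\fa*x)\gg N^{1/5}$ for a proportion at least $c_A$ of the ideals of norm at most $N$.
\end{proposition}

Finally we check that $y(L)$ is usually small. Let $L=F(\sqrt d)$, where $d$ is chosen uniformly among the fundamental discriminants with $|d|\le Z$. Let $Y_0$ be large, and put $Y_{j+1}=Y_j^{\sqrt2}$. Each interval $(Y,Y^2]$ with $Y\ge Y_0$ contains one of the intervals $(Y_j,Y_{j+1}]$. By \S\ref{s:2}, only those with $Y_{j+1}\le(\log Z)^{300}$ need to be examined.

Let $a(p)\le g$ be the number of primes of $F$ of norm $p$. The sum of $1/|\fP|$ over the split primes with norm in $(Y_j,Y_{j+1}]$ is at least
$$
\sum_{Y_j<p\le Y_{j+1},\ (d/p)=1}\frac{2a(p)}p.
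$$
By counting square-free integers in progressions, the events $(d/p)=1$ have probability $\frac12+O(1/p)$, and they are pairwise independent up to an error $O(Z^{-1/3})$. By the prime ideal theorem in $F$, the displayed sum has mean close to $\frac12\log2>\frac13$. Its variance is $O(1/Y_j)$. So it is less than $1/10$ with probability $O(1/Y_j)$. Summing over $j$, we obtain our last result.

\begin{lemma}\label{lemma:most}
The fundamental discriminants $d$ with $y(F(\sqrt d))>Y_0$ have upper density $O(1/Y_0)$. In particular, $y(F(\sqrt d))\le\log\log D$ for a set of $d$ of density one.
\end{lemma}

\end{document}
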